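# Self-normalized Cramér-type moderate deviations under local dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Jing–Shao–Wang theorem on self-normalized moderate deviations from independent variables to locally dependent ones, including all dependency graphs. There is no loss in the moment condition, the range or the error term, and the dependence on the degree is optimal. The usual Studentized sum does not satisfy such a theorem under any polynomial moment condition. We show that an explicit, fully data-driven correction of it does, with three moments and absolute constants. We also prove the sharp Berry–Esseen bound for the uncorrected Studentized sum.

## 1. Introduction

### 1.1 Setting

Let $X_1,\dots,X_n$ be centered and square integrable. Put $S=\sum_iX_i$ and assume $\sigma^2=\operatorname{Var}S>0$. Throughout, there are a number $D\ge1$ and subsets $A_i,B_i$ of $[n]$ with
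$$i\in A_i\subset B_i,\qquad |B_i|\le D,\qquad |\{j:i\in B_j\}|\le D,$$
such that:

- **(L1)** $X_i$ is independent of $(X_k)_{k\notin A_i}$.
- **(L2)** For $j\in A_i$, the pair $(X_i,X_j)$ is independent of $(X_k)_{k\notin B_i\cup B_j}$.

A dependency graph of maximal degree $D-1$ satisfies this, with $A_i=B_i$ the closed neighborhood of $i$. So do the conditions (LD1) and (LD2) of Chen and Shao [CS] and Zhang [Z], with $D$ equal to Zhang's $\kappa$.

Write $\bar\Phi=1-\Phi$ for the standard normal tail and $\ell(s)=\min(s^2,s^3)$. For $x\ge0$ put
$$\Delta_x=\frac1D\sum_iE\,\ell\Big(\frac{(1+x)D|X_i|}{\sigma}\Big),\qquad \beta=\Delta_0,$$
$$\gamma=\frac{D^2}{\sigma^3}\sum_iE|X_i|^3,\qquad \theta=\frac D{\sigma^2}\sum_iEX_i^2 .$$
Then $\beta\le\Delta_x\le(1+x)^3\gamma$ and $\theta\ge1$.

There are two natural normalizers:
$$V^2=\sum_iX_i^2,\qquad Q=\sum_i\sum_{j\in A_i}X_iX_j .$$
The *self-normalized sum* $S/V$ has natural scale $\rho=\sigma/(EV^2)^{1/2}=(D/\theta)^{1/2}$. Since $EQ=\sigma^2$, the *Studentized sum* $W=S/\sqrt Q$ has natural scale 1.

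### 1.2 What was known

The main benefit of self-normalization is that Gaussian tail approximation holds in relative error without exponential moments. For independent variables, Jing, Shao and Wang [JSW], following Shao [S97, S99], proved
$$P(S\ge xV)=\bar\Phi(x)\,e^{O(\Delta_x)}\tag{1.1}$$
whenever $\Delta_x\le c(1+x)^2$ and $x^2\max_iEX_i^2\le\sigma^2$. For i.i.d. variables with three moments, the relative error is $O((1+x)^3n^{-1/2})$ for $x\le n^{1/6}$.

**Dependent sequences.** Extensions were obtained by Chen, Shao, Wu and Xu [CSWX], by Fan, Grama, Liu and Shao [FGLS], and by Gao, Shao and Shi [GSS]. For 1-dependent sequences, [GSS, Theorem 3.1] assumes four moments and gives relative error $O((1+x)^2n^{-1/4})$ for $x\le cn^{1/8}$. For Studentized time series, sharp Berry–Esseen bounds appear in [CLZ, JW], and [JW] controls relative errors up to order $\sqrt{\log n}$.

The very recent preprint [P] treats self-normalized moderate deviations under weak dependence. I have not been able to consult its text, so I make no priority claim for the special case of $m$-dependent sequences.

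**General local dependence.** The Cramér-type theorem of Liu and Zhang [LZ] concerns $S/\sigma$ and needs exponential moments. For Studentized sums I know only of absolute error bounds.

- Zhang [Z] proved a third-moment bound. For dependency graphs it carries powers of $D$ up to $D^{15}$.
- Cai, Shao and Zhang [CSZ, Theorem 3.1] obtained, with four moments, the bound
$$C\theta\Big\{D^2\sigma^{-3}\sum_i\|X_i\|_4^3+D^{3/2}\sigma^{-2}\Big(\sum_i\|X_i\|_4^4\Big)^{1/2}\Big\}.$$

For the standardized sum $S/\sigma$ on a dependency graph, Janisch [J] recently proved the sharp bound $C\beta$.

### 1.3 Results

**Theorem 1 (self-normalized sums).** *Suppose $\theta\le\theta_0$. There are $c,C>0$, depending only on $\theta_0$, such that*
$$\Big|\log\frac{P(S>x\rho V)}{\bar\Phi(x)}\Big|\le C\Delta_x$$
*for all $x\ge0$ with $\Delta_x\le c(1+x)^2$.*

For $D=1$ this is (1.1), without the condition on $\max_iEX_i^2$.

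The scale $\rho$ is unknown in applications, so one wants the same result for $W$. That is false. Related polynomial-tail examples for lag-window statistics appear in [JW].

**Proposition 2.** *For each $p>3$ there is a sequence with uniformly bounded moments of every order below $p$, a dependency graph with $D=3$, and $\gamma=O(n^{-1/2})$, such that*
$$P(Q>0,\ W>x)\ge c_p\,x^{-2}n^{-p}$$
*for all $x\ge2$ and all large $n$ divisible by 3. In particular, its ratio to $\bar\Phi(x)$ diverges at $x=\sqrt{(2p+1)\log n}$.*

A correction by the empirical Lyapunov ratio repairs this. When $Q>0$, put
$$\hat\gamma=\frac{D^2\sum_i|X_i|^3}{Q^{3/2}},\qquad T=\frac{W}{1+|W|\hat\gamma}.$$
Put $T=0$ when $Q\le0$. The statistic $T$ uses only the data and the neighborhood structure.

**Theorem 3 (Studentized sums).** *There are absolute constants $c,C>0$ such that*
$$\Big|\log\frac{P(T>x)}{\bar\Phi(x)}\Big|\le C(1+x)^3\gamma$$
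*for all $x\ge0$ with $(1+x)\gamma\le c$.*

For absolute errors no correction is needed. Let $\bar Y=n^{-1}\sum_i\sum_{j\in A_i}X_j$.

**Theorem 4 (sharp Berry–Esseen bound).** *Let $\hat\sigma$ be $\rho V$, $\sqrt{Q_+}$ or $\sqrt{(Q-S\bar Y)_+}$. Define $S/\hat\sigma$ arbitrarily when $\hat\sigma=0$. Then, with an absolute constant $C$,*
$$\sup_x|P(S/\hat\sigma\le x)-\Phi(x)|\le C\beta\le C\gamma .$$

The third choice gives the statistic of [Z] and [CSZ]. For dependency graphs, Theorem 4 removes both the fourth moments and the factor $\theta$ from the bound of [CSZ].

### 1.4 Examples and sharpness

**Random fields.** Consider a stationary $m$-dependent field on $n$ sites of $\mathbb Z^d$, with $m$ and $d$ fixed and $\sigma^2\asymp n$. With three moments, both tail ratios are $\exp O((1+x)^3n^{-1/2})$ for $1+x\le c\sqrt n$, exactly as for i.i.d. variables. With only two moments, dominated convergence gives $\Delta_x=o(x^2)$ when $x\to\infty$ and $x=o(\sqrt n)$. Hence $\log P(S>x\rho V)\sim-x^2/2$ in that range.

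**U-statistics.** Let the $X_i$ be the $n=\binom\nu r$ values of a centered symmetric kernel $h$ of order $r$ on an i.i.d. sample of size $\nu$. Let $\sigma_1^2>0$ be the variance of its first projection. We may take $D=r^2n/\nu$, and Hoeffding's variance inequality gives $\sigma^2\ge n^2r^2\sigma_1^2/\nu$. Thus
$$\gamma\le r\,E|h|^3\sigma_1^{-3}\nu^{-1/2}.$$
So $T$ has Gaussian tail asymptotics for $x=o(\nu^{1/6})$, for every nondegenerate kernel with three moments. The corresponding theorem for jackknife Studentization [SZ] assumes a pointwise domination condition on the kernel. This application needs the optimal power of $D$.

**Sharpness.** Take $n/D$ i.i.d. bounded variables with positive third moment, and repeat each one $D$ times. Then $\theta=1$, $\gamma$ is their Lyapunov ratio, and $W=S/(\rho V)$ is their self-normalized sum. By Wang's expansion [W], the tail ratio is at most $\exp(-cx^3\gamma)(1+o(1))$ for $x\asymp\gamma^{-1/3}$. Since $|T|\le|W|$, neither Theorem 1 nor Theorem 3 can give a wider zone of normal tails than $x=o(\gamma^{-1/3})$.

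### 1.5 Method and credit

Exponential tilting destroys local dependence, and a general graph has no useful blocks. We use neither. Instead we prove a Stein identity whose error is proportional to the unknown tail probability itself. It compares the tail at two neighboring points, and multiplying these comparisons gives the result.

Several ingredients are borrowed.

- The truncation level and the Cauchy–Schwarz treatment of large summands follow [S97, JSW].
- Lemma 8 combines the concentration approach of [CS] with a recursion over subfamilies in the spirit of Bolthausen [B].
- Lemma 6 is a tail-weighted counterpart of Janisch's inequality for adjacent pairs [J] and rests on the same counting idea.
- Stein's method was applied to moderate deviations in [CFS, LZ].

## 2. A theorem for a truncated statistic

From now on $\sigma=1$. For a vector $g=(g_i)$ write
$$\langle g\rangle=\frac1D\sum_ig_i,\qquad g_i^\sharp=\frac1D\sum_{j\in B_i}g_j .$$
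Functions act on vectors coordinatewise.

A *weight matrix* is a nonnegative matrix $w$ whose row and column sums are at most $D$, and with $w_{ij}=0$ unless $j\in A_i$. For $g\ge0$, counting and Jensen's inequality give
$$g_i^\sharp\le\max_jg_j,\quad \langle g^\sharp\rangle\le\langle g\rangle,\quad \langle(g^\sharp)^3\rangle\le\langle g^3\rangle,\quad \frac1{D^2}\sum_{i,j}w_{ij}(g_i+g_j)\le2\langle g\rangle.\tag{2.1}$$

Let $w$ be either $w^A=(1\{j\in A_i\})_{i,j}$ or $\rho^2\,\mathrm{Id}$. Both are weight matrices. The form $Q_w=\sum w_{ij}X_iX_j$ equals $Q$ or $\rho^2V^2$, and $EQ_w=1$.

Fix $x\ge0$ and put
$$t=1+x,\quad v=t^2,\quad s_i=tD|X_i|,\quad \iota_i=1\{s_i>1\},\quad y_i=tX_i(1-\iota_i),$$
$$\Sigma=\sum_iy_i,\qquad U=\sum_{i,j}w_{ij}y_iy_j,\qquad N=\langle\iota\rangle,\qquad L=\langle s^2\iota\rangle .$$
Since $|vX_iX_j-y_iy_j|\le D^{-2}(s_i^2\iota_i+s_j^2\iota_j)$ and $EX_i=0$, we have
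$$N\le L,\quad |tS-\Sigma|\le\langle s\iota\rangle\le L,\quad |vQ_w-U|\le2L,\quad \sum_i|Ey_i|\le EL\le\Delta_x.\tag{2.2}$$

Let $\psi(u)=\min(2u_+,\sqrt{u_+},2)$. This function is 2-Lipschitz and equals $\sqrt u$ on $[1/4,4]$. For a constant $K\ge0$ define
$$\Lambda^*=\Sigma-tx\,(\psi(U/v)-1)+KN .$$
Thus $\Lambda^*>tx$ means $\Sigma+KN>tx\,\psi(U/v)$.

Finally let $\Pi=\langle p\rangle$, where each $p_i\ge0$ is a function of $X_i$. Fix a finite $\delta\ge\max(\Delta_x,E\Pi)$ and put $\eta=\delta/v$.

**Theorem 5.** *There are $\eta_0,C>0$, depending only on $K$, such that the following hold when $\eta\le\eta_0$ and $0\le z\le2v$.*

**(a)** $e^{-C\delta}\le P(\Lambda^*>z)/\bar\Phi(z/t)\le e^{C\delta}$.

**(b)** *Let $\chi:[0,\infty)\to\mathbb R$ be 1-Lipschitz, with $\chi(0)=0$ and $\chi\le b$. If $\delta\le1$, then*
$$|P(\Lambda^*+\chi(\Pi)>z)-\bar\Phi(z/t)|\le Ce^{6b}\delta\,\bar\Phi(z/t).$$

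**(c)** $P(\Lambda^*-\Pi>tx,\ |U-v|\le v/2,\ \Pi\le v)\ge e^{-C\delta}\bar\Phi(x)$.

**(d)** $P(|U-v|>v/2)\le C\eta$.

## 3. A Stein identity with tail-weighted error

In Sections 3 and 4, constants depend only on $K$, and $\eta$ is sufficiently small in terms of $K$.

Let $\chi$ be as in (b), with $b\in[0,\infty]$, and put $\Lambda=\Lambda^*+\chi(\Pi)$. We do not assume $\delta\le1$. A smoothing width $\varepsilon\in[\eta,1/2]$ will be chosen in Lemma 8. Until then, no constant depends on $\varepsilon$.

### 3.1 Subfamilies and the tail envelope

For $I\subset[n]$, a subscript $I$ on $\Sigma,U,N,\Pi,\Lambda^*$ or $\Lambda$ means that $y_i,\iota_i,p_i$ are replaced by zero for $i\notin I$. Put
$$k_I=\frac{n-|I|}D,\qquad a_i=\max(D|y_i|,\|Dy_i\|_3),\qquad q_i=p_i+K\iota_i .$$
Both $a_i$ and $q_i$ are functions of $X_i$. We have $a_i\le1$, $E\langle a^3\rangle\le2\delta$ and $E\langle q\rangle\le C\delta$.

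For any $I$ and $J$,
$$|U_I-U_{I\setminus J}|\le\frac1{D^2}\sum_{j\in J}\sum_k(w_{jk}+w_{kj})a_ja_k\le2\langle a1_J\rangle.\tag{3.1}$$
Since $tx\le v$, it follows, with $K_1=K+5$, that
$$|\Lambda_I-\Lambda_{I\setminus J}|\le\langle(5a+q)1_J\rangle,\qquad |\Lambda_I^*-\Lambda^*_{I\setminus J}|\le K_1|J|/D.\tag{3.2}$$

Define the tail envelope and its version for subfamilies by
$$\omega(z)=\sup_{u\ge0}e^{-6u}P(\Lambda^*+b\ge z-u),\qquad \Omega_I(z)=e^{(6K_1+1)k_I}\Big(1+\frac{|z|}v\Big)\omega(z).$$
If $b=\infty$, then $\omega\equiv1$. In all cases $\omega$ is positive and nonincreasing, and $\omega(z-u)\le e^{6u}\omega(z)$ for $u\ge0$. Consequently
$$\Omega_{I\setminus J}(z')\le C\,\Omega_I(z)\quad\text{if }|J|\le2D\text{ and }|z'-z|\le100.\tag{3.3}$$

Given $I$ and $z$, let
$$\mathcal E=\{\Lambda_I^*+b\ge z-50-2K_1\}.$$
Outside $\mathcal E$ we have $\Lambda_{I\setminus J}<z-50$ for every $J$ with $|J|\le2D$. Moreover,
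$$P(\mathcal E)\le\frac{Ce^{-k_I}}{1+|z|/v}\,\Omega_I(z),\qquad E[\langle a^3+q\rangle1_{\mathcal E}]\le C\delta\,\Omega_I(z).\tag{3.4}$$
The first bound follows from $\Lambda_I^*\le\Lambda^*+K_1k_I$. For the second, note that $\mathcal E$ is contained in $\{\Lambda^*_{I\setminus A_i}+b\ge z-50-3K_1\}$. This event is independent of $X_i$ and has probability at most $C\Omega_I(z)$.

The quantity we must control is
$$M=\sup_{I\subset[n],\ z\in\mathbb R}\frac{P(|\Lambda_I-z|\le\varepsilon)}{\varepsilon\,\Omega_I(z)} .$$
It is finite by (3.4).

### 3.2 Intervals of random length

**Lemma 6.** *Let $|z'-z|\le1$. For $u\ge0$ put*
$$F(u)=\min(1,u/\varepsilon)\,1\{|\Lambda_I-z'|\le u+\varepsilon\},\qquad \Psi(u)=u^2F(u).$$
*Then, with $\alpha=48a$,*
$$\Psi(\alpha_i^\sharp/2)\le\Psi(\alpha)_i^\sharp,\qquad E\langle\Psi(\alpha)\rangle\le C(1+M)\delta\,\Omega_I(z).\tag{3.5}$$

*Proof.* The indices $j\in B_i$ with $\alpha_j\ge\alpha_i^\sharp/2$ contribute at least half of $\alpha_i^\sharp$. Since $\Psi(u)/u$ is nondecreasing, this gives the first inequality.

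Call $i$ *dominant* if $a_i^\sharp\le4a_i$. If $i$ is not dominant, then
$$\Psi(\alpha_i)\le\Psi(\alpha_i^\sharp/4)\le\tfrac14\Psi(\alpha_i^\sharp/2)\le\tfrac14\Psi(\alpha)_i^\sharp .$$
By (2.1), such indices contribute at most a quarter of $\langle\Psi(\alpha)\rangle$. It therefore suffices to bound the contribution of the dominant indices.

If $q_i^\sharp>a_i$, then $\Psi(\alpha_i)\le48^2q_i^\sharp1_{\mathcal E}$. These terms are controlled by (2.1) and (3.4).

If $i$ is dominant and $q_i^\sharp\le a_i$, then (3.2) gives $|\Lambda_I-\Lambda_{I\setminus A_i}|\le21a_i\le\alpha_i$. Hence
$$\Psi(\alpha_i)\le\alpha_i^2\min(1,\alpha_i/\varepsilon)\,1\{|\Lambda_{I\setminus A_i}-z'|\le2\alpha_i+\varepsilon\}.$$
On the right, $\alpha_i$ and $\Lambda_{I\setminus A_i}$ are independent. Condition on $\alpha_i$ and cover the interval by intervals of length $2\varepsilon$. By (3.3), its conditional probability is at most $CM(2\alpha_i+\varepsilon)\Omega_I(z)$.

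Since $\min(1,\alpha_i/\varepsilon)(2\alpha_i+\varepsilon)\le3\alpha_i$, the right side has expectation at most $CM\,Ea_i^3\,\Omega_I(z)$. Summing over $i$ and dividing by $D$ finishes the proof. ∎

### 3.3 Integration by parts

Let $\mathcal F(z)$ be the class of functions $f$ with Lipschitz derivative that satisfy three conditions:

- $|f|\le1$ and $|f'|\le1$.
- For some $z_1,z_2\in[z-1,z+1]$ and almost every $u$,
$$|f''(u)|\le1+\varepsilon^{-1}\sum_{l=1}^21\{|u-z_l|\le\varepsilon\}.$$
- If $b<\infty$, then $f=0$ on $(-\infty,z-1]$.

Put $v_I=\sum_{i\in I}\sum_{j\in A_i\cap I}Ey_iy_j$.

**Lemma 7.** *Let $f\in\mathcal F(z)$, and let $g$ be 2-Lipschitz with $|g|\le1$. Then both*
$$|E[\Sigma_If(\Lambda_I)]-v_IEf'(\Lambda_I)|\quad\text{and}\quad|E[(U_I-EU_I)\,g(U_I/v)f(\Lambda_I)]|$$
*are at most $C(1+M)\delta\,\Omega_I(z)$.*

*Proof.* Call a quantity *small* if it obeys this bound. Let $F_l,\Psi_l$ be the functions of Lemma 6 with $z'=z_l$. Put
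$$\mu(u)=(u+2F_1(u)+2F_2(u))1_{\mathcal E}.$$
Suppose that $\Lambda'$ is either $\Lambda_{I\setminus J}$ with $|J|\le2D$, or a point within distance 1 of $\Lambda_I$. Outside $\mathcal E$, both $f$ and $f'$ vanish at $\Lambda'$ and at $\Lambda_I$. Integrating $f''$ therefore gives
$$|f'(\Lambda')-f'(\Lambda_I)|\le\mu(|\Lambda'-\Lambda_I|).\tag{3.6}$$

*Step 1: a common error bound.* Put
$$c_{ij}=a_i+a_j+5a_i^\sharp+5a_j^\sharp\le12,\qquad d_{ij}=q_i^\sharp+q_j^\sharp .$$
We claim that, for every weight matrix $w'$,
$$\frac1{D^2}\sum_{i,j}w'_{ij}E[c_{ij}^2\,\mu(c_{ij}+d_{ij})]\quad\text{is small.}\tag{3.7}$$
For $0\le c\le12$ and $d\ge0$ we have $c^2(c+d)\le c^3+144d$. Separating the cases $d\le c$ and $d>c$ also gives $c^2F_l(c+d)\le\Psi_l(2c)+12d$. Since $2c_{ij}\le24\max(a_i,a_j,a_i^\sharp,a_j^\sharp)$, the first part of (3.5) gives
$$\Psi_l(2c_{ij})\le\Psi_l(\alpha_i)+\Psi_l(\alpha_j)+\Psi_l(\alpha)_i^\sharp+\Psi_l(\alpha)_j^\sharp .$$
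By (2.1), the sum in (3.7) is at most
$$CE[\langle a^3+q\rangle1_{\mathcal E}]+C\sum_lE\langle\Psi_l(\alpha)\rangle .$$
This is small by (3.4) and (3.5).

*Step 2: quadratic forms.* Let $\Theta_I$ be $f'(\Lambda_I)$ or $g(U_I/v)f(\Lambda_I)$. Let $U'=\sum_{i,j\in I}w'_{ij}y_iy_j$. By (L2),
$$E[(U'-EU')\Theta_I]=\sum_{i,j\in I}w'_{ij}E\big[(y_iy_j-Ey_iy_j)(\Theta_I-\Theta_{I\setminus(B_i\cup B_j)})\big].$$
The first factor is bounded in absolute value by $2a_ia_j/D^2\le c_{ij}^2/D^2$. By (3.1), (3.2) and (3.6), the second is bounded by $2\mu(c_{ij}+d_{ij})$. So the expression is small by (3.7). Taking $w'=w$ proves the second assertion.

*Step 3: the linear term.* For $i\in I$ let $\bar y_i=\sum_{j\in A_i\cap I}y_j$, so that $|\bar y_i|\le a_i^\sharp$. Write $\Lambda_{I\setminus A_i}=\Lambda_I-\bar y_i-r_i$. Then $|r_i|\le2|U_I-U_{I\setminus A_i}|+q_i^\sharp$. The first bound in (3.1) and the inequality $3a_ia_ja_k\le a_i^3+a_j^3+a_k^3$ give
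$$\sum_{i\in I}|y_ir_i|\le\frac2{D^3}\sum_i\sum_{j\in B_i}\sum_k(w_{jk}+w_{kj})a_ia_ja_k+\langle q\rangle\le\langle4a^3+q\rangle.\tag{3.8}$$
Now decompose
$$\begin{aligned}y_if(\Lambda_I)={}&y_if(\Lambda_{I\setminus A_i})+y_i\big[f(\Lambda_I-\bar y_i)-f(\Lambda_{I\setminus A_i})\big]\\&+y_i\big[f(\Lambda_I)-f(\Lambda_I-\bar y_i)-\bar y_if'(\Lambda_I)\big]+y_i\bar y_if'(\Lambda_I).\end{aligned}$$
Sum over $i\in I$ and take expectations.

- By (L1), the first term contributes at most $\sum_i|Ey_i|\,P(\mathcal E)$, which is small.
- The second is bounded by $|y_ir_i|1_{\mathcal E}$. Its contribution is small by (3.8) and (3.4).
- The third is bounded by $D^{-1}c_{ii}^2\mu(c_{ii})$. Its contribution is small by (3.7) with $w'=D\,\mathrm{Id}$.
- By Step 2 with $w'=w^A$, the fourth contributes $v_IEf'(\Lambda_I)$ up to a small error. ∎

### 3.4 Anticoncentration in the tail

**Lemma 8.** *There is $C_0=C_0(K)\ge1$ such that the choice $\varepsilon=C_0\eta$ gives $M\le C$.*

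*Proof.* Fix $I$ and $z$. If $k_I>1/\eta$, then $e^{-k_I}\le\eta\le\varepsilon$. In that case (3.4) gives $P(|\Lambda_I-z|\le\varepsilon)\le C\varepsilon\Omega_I(z)$.

Suppose now that $k_I\le1/\eta$. Applying (2.2) to $w^A$ gives $|v_{[n]}-v|\le2\delta$. By Hölder's inequality,
$$|v_I-v_{[n]}|\le\frac1{D^2}\sum_{j\notin I}\sum_k(w^A_{jk}+w^A_{kj})Ea_ja_k\le(2k_I)^{1/3}(4\delta)^{2/3}\le4\eta^{1/3}v .$$
Hence $v_I\ge v/2$.

Fix a smooth $\tau:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Set
$$f(u)=\tau(u-z)\int_{-\infty}^u\min\{1,(2-|r-z|/\varepsilon)_+\}\,dr .$$
Then $f/C\in\mathcal F(z)$, with $z_{1,2}=z\pm\varepsilon$. Also
$$0\le f\le3\varepsilon1_{[z-1,z+2]},\qquad f'\ge1_{[z-\varepsilon,z+\varepsilon]}-C\varepsilon1_{[z,\infty)} .$$
Since $\Sigma_I\le\Lambda_I+v+\langle q\rangle$, the bounds (3.4) give
$$E[\Sigma_If(\Lambda_I)]\le3\varepsilon E[(|z|+2+v+\langle q\rangle)1_{\mathcal E}]\le C\varepsilon v\,\Omega_I(z).$$
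Apply Lemma 7 and divide by $v_I$. This yields
$$P(|\Lambda_I-z|\le\varepsilon)\le C\{\varepsilon+(1+M)\eta\}\,\Omega_I(z).$$

Taking the supremum over both cases gives $M\le C_1+C_1(1+M)\eta/\varepsilon$, where $C_1\ge1$ does not depend on $\varepsilon$. Choose $\varepsilon=2C_1\eta$. Since $M$ is finite, $M\le2C_1+1$. ∎

Keep this $\varepsilon$ from now on. It does not depend on $\chi$ or $b$.

**Corollary 9.** *For $|z|\le3v$ and $f\in\mathcal F(z)$,*
$$|E[f'(\Lambda)-v^{-1}\Lambda f(\Lambda)]|\le C\eta\,\omega(z),\tag{3.9}$$
$$|E[(U/v-1)(\psi(U/v)-1)f(\Lambda)]|\le C\eta\,\omega(z).\tag{3.10}$$

*Proof.* Let $g_0(u)=(\psi(u)-1)/(u-1)$, with $g_0(1)=1/2$. Both $g_0$ and $\psi-1$ are 2-Lipschitz and bounded by 1. We have
$$\Lambda=\Sigma-\frac xt(U-v)g_0(U/v)+KN+\chi(\Pi),\qquad |KN+\chi(\Pi)|\le\langle q\rangle .$$
By (2.2), both $v_{[n]}$ and $EU$ are within $2\delta$ of $v$. Now apply Lemma 7 with $I=[n]$, together with Lemma 8 and (3.4), and divide by $v$. ∎

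## 4. Proof of Theorem 5

### 4.1 Comparing neighboring tails

Let $Z$ be standard normal. Define
$$h_z(u)=\min\{1,(u-z+\varepsilon)_+/\varepsilon\},\qquad H(z)=Eh_z(\Lambda),$$
$$G(z)=Eh_z(tZ)=\int_0^1\bar\Phi\Big(\frac{z-r\varepsilon}t\Big)dr .$$
The normal hazard rate at $u$ is at most $1+u_+$. Hence $z\mapsto\log\bar\Phi(z/t)$ is 5-Lipschitz on $(-\infty,4v]$. It follows that
$$\lambda_z:=G(z+1)/G(z)\in[e^{-5},1]\qquad(z\le3v).$$
For $0\le z\le2v$ we also have
$$H(z+\varepsilon)\le P(\Lambda>z)\le H(z),\qquad G(z),\,G(z+\varepsilon)=\bar\Phi(z/t)e^{O(\eta)}.\tag{4.1}$$

We claim that
$$|H(z+1)-\lambda_zH(z)|\le C\eta\,\omega(z)\qquad(|z|\le3v),\tag{4.2}$$
$$|H(z)-G(z)|\le C\eta\qquad(-v-1\le z\le-v).\tag{4.3}$$

To prove these, let $|z|\le3v$. Let $h$ be Lipschitz and constant on each side of $[z-1,z+1]$, with $|h|\le1$ and $Eh(tZ)=0$. The function
$$f(u)=e^{u^2/2v}\int_{-\infty}^uh(r)e^{-r^2/2v}dr$$
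solves $f'(u)-uf(u)/v=h(u)$.

Let $\mathsf m(u)=\int_0^\infty e^{-ur-r^2/2}dr$ be the Mills ratio. To the left of the interval, $f(u)=h(-\infty)\,t\,\mathsf m(-u/t)$. To the right, $f(u)=-h(\infty)\,t\,\mathsf m(u/t)$. The functions $\mathsf m$, $|\mathsf m'|$ and $\mathsf m''$ decrease on $\mathbb R$. So $|f|$, $|f'|$ and $|f''|$ do not increase as one moves away from the interval.

On the interval, $|u|/v\le4$. Thus, if $|f(z-1)|\le1$, the differential equation gives
$$|f|\le C,\qquad|f'|\le C,\qquad|f''|\le C+|h'|$$
there, and hence on all of $\mathbb R$.

For (4.2), take $h=h_{z+1}-\lambda_zh_z$. Then $f$ vanishes on $(-\infty,z-1]$. So $f/C\in\mathcal F(z)$, and (3.9) applies.

For (4.3), take $h=h_z-G(z)$. Since $\mathsf m(u)\le1/u$ for $u>0$, we have $|f(z-1)|\le v/(1-z)\le1$. Apply (3.9) with $b=\infty$, which is allowed for every $\chi$.

### 4.2 Part (a)

Take $\chi=0$ and $b=0$, and write $H_0,\omega_0$ for the corresponding $H,\omega$. Splitting the supremum that defines $\omega_0$ at $u=1$ gives
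$$\omega_0(z+1)\le\max\{H_0(z),\,e^{-6}\omega_0(z)\}.\tag{4.4}$$

Given $z\in[0,3v]$, choose a grid $u_j=u_0+j$ that starts at some $u_0\in[-v-1,-v]$ and ends at $z$. It has at most $5v$ steps. We show by induction that
$$\omega_0(u_j)\le e^6H_0(u_j).\tag{4.5}$$
For $j=0$, we have $\omega_0\le1$ and $G(u_0)\ge1/2$, so (4.5) follows from (4.3). If (4.5) holds at $j$, then (4.2) gives
$$H_0(u_{j+1})=\lambda_{u_j}H_0(u_j)(1+O(\eta))\ge e^{-6}H_0(u_j).\tag{4.6}$$
Meanwhile (4.4) gives $\omega_0(u_{j+1})\le H_0(u_j)$. This closes the induction.

Multiplying the relations (4.6) and using (4.3), we obtain
$$H_0(u_j)=G(u_j)e^{O(v\eta)}=G(u_j)e^{O(\delta)}\tag{4.7}$$
at every grid point. With (4.1), this proves (a).

We also record a consequence of (4.5) and (4.6):
$$\omega_0(z)\le e^{12}H_0(z+1)\le e^{12}P(\Lambda^*>z)\qquad(0\le z\le2v).\tag{4.8}$$

### 4.3 Part (b)

Since $\delta\le1$, (4.5) and (4.7) give
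$$\omega(u_j)=\omega_0(u_j-b)\le Ce^{6b}G(u_j).$$
Divide (4.2) by $G(u_{j+1})$. We find that $H/G$ changes by at most $Ce^{6b}\eta$ in each step. By (4.3) it starts at $1+O(\eta)$. Summing over the steps and using (4.1) proves (b).

### 4.4 Parts (c) and (d)

Let $\mathcal B=\{|U-v|>v/2\}$. The function $(u-1)(\psi(u)-1)$ is nonnegative, and it is at least $1/10$ when $|u-1|>1/2$. So (3.10) with $b=\infty$ and $f\equiv1$ proves (d).

Next take $\chi=0$ and $b=0$. Apply (3.10) to a constant multiple of a smooth step that rises from 0 at $z-1$ to 1 at $z$. Together with (3.4) and (4.8), this gives a constant $C_2$ such that
$$P(\mathcal B\mid\Lambda^*>z)\le C_2\eta,\qquad E[\Pi\mid\Lambda^*>z]\le C_2\delta\qquad(0\le z\le2v).\tag{4.9}$$

Let $\pi$ be the probability in (c). We may assume $4C_2\eta\le1$. Take $z=tx+4C_2\delta\le2v$. Given $\Lambda^*>z$, the event $\mathcal B^c\cap\{\Pi\le4C_2\delta\}$ has probability at least $1/2$, by (4.9). Part (a) and the Lipschitz bound on $\log\bar\Phi(z/t)$ then give
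$$\pi\ge\tfrac12P(\Lambda^*>z)\ge\tfrac12e^{-C\delta}\bar\Phi(x).$$

If $\delta\le1$, we can instead use (b) with $\chi(u)=-u$ and $b=0$, and (4.9) with $z=tx$. For some $C_3\ge1$, this gives
$$\pi\ge(1-C\delta)\bar\Phi(x)-2C_2\eta\,P(\Lambda^*>tx)\ge(1-C_3\delta)\bar\Phi(x).$$

Use the second bound when $\delta\le1/(2C_3)$ and the first otherwise. This proves (c). ∎

## 5. Proofs of the main results

### 5.1 Theorem 4

In all three cases $\hat\sigma^2=(Q_w-SY)_+$, with $Y=0$ or $Y=\bar Y$. We use Theorem 5 with $K=0$. Put $c_1=\min(1,\eta_0)/14$. We may assume $\beta\le c_1$.

**The centering term.** Let $\xi_i=D|X_i|$, $\bar\xi=n^{-1}\sum_i\xi_i$ and $\hat\beta=\langle\ell(\xi)\rangle$. Then $|Y|\le\bar\xi$ and $E\hat\beta=\beta$. For $u\ge0$ and $0<r\le1$,
$$u^2\le r^2+\ell(u)/r,\qquad u\le r+\ell(u)/r^2 .$$
Taking $r=2\beta$ and using $E\langle\xi^2\rangle=\theta\ge1$ gives $D/n\le8\beta^2$. Taking $r=\beta$ then gives
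$$\bar\xi\le\beta+8\hat\beta,\qquad E\bar\xi^2\le9\beta^2.\tag{5.1}$$

Let $\mathcal G=\{1/4\le Q_w\le4,\ |S|\bar\xi<1/4\}$. On this event $\hat\sigma>0$. Apply Theorem 5(d) and (2.2) with $x=0$, $\Pi=0$ and $\delta=\beta$, and note that $E|S|\bar\xi\le3\beta$. By Markov's inequality, $P(\mathcal G^c)\le C\beta$.

**Comparison with $\Lambda^*$.** Fix $x\ge0$ with $t^3\beta\le c_1$. On $\mathcal G$, squaring shows that
$$S>x\sqrt{Q_w}+x^2\bar\xi\ \Longrightarrow\ S>x\hat\sigma\ \Longrightarrow\ S>x\sqrt{Q_w}-x^2\bar\xi .$$
On $\mathcal G$ we also have $\sqrt{Q_w}=\psi(Q_w)$. Hence, by (2.2),
$$|t(S-x\sqrt{Q_w})-(\Lambda^*-tx)|\le5L .$$

Put
$$\Xi=5L+t^3\bar\xi,\qquad\Pi=t^3(\beta+13\hat\beta),\qquad\delta=14t^3\beta,\qquad b=v/24 .$$
This $\Pi$ has the required form, with $p_i=t^3(\beta D/n+13\ell(\xi_i))$. By (5.1) and $L\le t^3\hat\beta$, we have $\Xi\le\Pi$. Therefore, on $\mathcal G\cap\{\Xi\le b\}$,
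$$\Lambda^*-\Pi>tx\ \Longrightarrow\ S/\hat\sigma>x\ \Longrightarrow\ \Lambda^*+\min(\Pi,b)>tx.\tag{5.2}$$

**The exceptional event.** Write
$$\Xi/v=5\langle\xi^21\{\xi>1\}\rangle+5\langle\zeta\rangle+t\bar\xi,\qquad \zeta_i=\xi_i^21\{1/t<\xi_i\le1\}.$$
The first term has mean at most $5\beta$. We have $E\langle\zeta\rangle\le t\beta$, and (L1) gives $\operatorname{Var}\langle\zeta\rangle\le E\langle\zeta^2\rangle\le\beta$. Since $t^2\beta\le1$, the last two terms have second moments $O(\beta)$. Thus $P(\Xi>b)\le C\beta$.

Theorem 5(b) and (5.2) now give
$$|P(S/\hat\sigma>x)-\bar\Phi(x)|\le C\beta+Ct^3\beta\,e^{t^2/4}\,\bar\Phi(x)\le C\beta .$$

At the endpoint $x_0$ where $(1+x_0)^3\beta=c_1$, we have $\bar\Phi(x_0)\le C(1+x_0)^{-3}\le C\beta$. Monotonicity therefore covers $x>x_0$. For negative $x$, replace every $X_i$ by $-X_i$ and use the continuity of $\Phi$. ∎

For $0\le x\le1$, Theorem 4 implies the upper bounds in Theorems 1 and 3. Indeed, $\bar\Phi(x)$ is bounded below there, and $T>x$ implies $W>x$. So we need only prove the upper bounds for $x\ge1$.

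### 5.2 The number of large summands

**Lemma 10.** *Let $\theta_0\ge1$. There are $c,C>0$, depending only on $\theta_0$, such that*
$$P(\theta_0N>x^2)\le C\Delta_x\bar\Phi(x)$$
*whenever $x\ge1$ and $\Delta_x\le cv$.*

*Proof.* We use the recursion familiar from bounded size-bias couplings [AB]. Since $N-1\le N_{[n]\setminus A_i}\le N$, condition (L1) gives, for $k>0$,
$$kP(N>k)\le\frac1D\sum_iE[\iota_i1\{N>k\}]\le\Delta_x\,P(N>k-1).$$
Take $k=v/(4\theta_0)\le x^2/\theta_0$ and iterate $m=\lceil k/2\rceil$ times. Since $8\theta_0m\ge v$,
$$P(N>k)\le(2\Delta_x/k)^m\le(8\theta_0e^{8\theta_0}\Delta_x/v)^me^{-v}.$$
For small $c$ the last base is at most 1. Finally, $m\ge1$ and $e^{-v}\le C\bar\Phi(x)$. ∎

### 5.3 Theorem 1

Take
$$w=\rho^2\,\mathrm{Id},\qquad K=4\theta_0,\qquad\Pi=(K+2)L,\qquad\delta=(K+2)\Delta_x .$$
Here $U\ge0$ and $vQ_w=U+L/\theta$. So the event $S>x\rho V$ is
$$tS>x\sqrt{U+L/\theta}.\tag{5.3}$$

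**Upper bound.** Let $x\ge1$. Suppose that (5.3) holds and $\theta N\le x^2$. Two applications of Cauchy–Schwarz give
$$tS\le\Sigma+\sqrt{NL},\qquad \sqrt{x^2-\theta N}\,\sqrt U+\sqrt{NL}\le x\sqrt{U+L/\theta}.$$
Using $t\le2x$ and $\psi\le2$, we get
$$\Sigma>\sqrt{x^2-\theta N}\,\sqrt U\ge(x-\theta N/x)\,t\,\psi(U/v)\ge tx\,\psi(U/v)-KN .$$
Therefore
$$P(S>x\rho V)\le P(\Lambda^*>tx)+P(\theta_0N>x^2).$$
By Theorem 5(a) and Lemma 10, this is at most $e^{C\Delta_x}\bar\Phi(x)$.

**Lower bound.** Let $x\ge0$. On the event in Theorem 5(c), we have $\sqrt U=t\psi(U/v)\ge t/\sqrt2$. Hence
$$tS\ge\Sigma-L>x\sqrt U+\Pi-KN-L\ge x\sqrt U+L\ge x\sqrt{U+L/\theta}.$$
So (5.3) holds on that event, which proves the lower bound. ∎

### 5.4 Theorem 3

Put $R=\langle s^3\rangle\ge L$ and $\tilde Q=vQ$. When $Q>0$,
$$W=tS/\sqrt{\tilde Q},\qquad \hat\gamma=R/\tilde Q^{3/2}.$$
Take
$$w=w^A,\qquad K=10^5,\qquad\Pi=(K+16)R,\qquad\delta=(K+16)t^3\gamma .$$
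This $K$ satisfies $5u^2-u^3/64\le K$ for all $u\ge0$. Consequently
$$5L-R/64\le KN.\tag{5.4}$$

**Upper bound.** Let $x\ge1$. Suppose that $T>x$ and $N\le x^2$. Then $Q>0$ and $W>x+xW\hat\gamma\ge x+x^2\hat\gamma$. That is,
$$tS>x\sqrt{\tilde Q}+x^2R/\tilde Q.\tag{5.5}$$

*Case 1: $\tilde Q\le16v$.* Here $x^2/\tilde Q\ge1/64$. By (2.2),
$$x\sqrt{\tilde Q}\ge tx\,\psi(\tilde Q/v)\ge tx\,\psi(U/v)-4L .$$
So (5.5) and (5.4) give
$$\Sigma>tx\,\psi(U/v)-5L+R/64\ge tx\,\psi(U/v)-KN .$$

*Case 2: $\tilde Q>16v$.* Here $\frac12x\sqrt{\tilde Q}\ge2tx\ge tx\,\psi(U/v)$. The arithmetic–geometric mean inequality and Hölder's inequality give
$$\tfrac12x\sqrt{\tilde Q}+x^2R/\tilde Q\ge3(x^4R/16)^{1/3}\ge N^{2/3}R^{1/3}\ge\langle s\iota\rangle\ge tS-\Sigma .$$
So (5.5) gives $\Sigma>tx\,\psi(U/v)$.

In both cases $\Lambda^*>tx$. Hence $P(T>x)\le P(\Lambda^*>tx)+P(N>x^2)$. Theorem 5(a) and Lemma 10 with $\theta_0=1$ give the upper bound.

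**Lower bound.** Let $x\ge0$. On the event in Theorem 5(c), we have $R\le v/16$. By (2.2), $v/4\le\tilde Q\le4v$, and so $x\hat\gamma\le1/2$. Moreover,
$$x\sqrt{\tilde Q}+2x^2R/\tilde Q\le tx\,\psi(U/v)+12R,$$
whereas
$$tS\ge\Sigma-R>tx\,\psi(U/v)+\Pi-KN-R\ge tx\,\psi(U/v)+15R .$$
Thus $W>x(1+2x\hat\gamma)\ge x/(1-x\hat\gamma)$, which gives $T>x$. Theorem 5(c) finishes the proof. ∎

### 5.5 Proposition 2

Here we drop the normalization $\sigma=1$. Let all the variables $e_k,e_k',\zeta_k$ be independent. The $e_k$ and $e_k'$ are uniform signs, and $\zeta_k$ has density $\frac p2|u|^{-p-1}$ on $|u|\ge1$. Put
$$(X_{3k-2},X_{3k-1},X_{3k})=(\zeta_k,\ e_k-\zeta_k-e_k',\ e_k').$$
Join the middle vertex of each triple to the other two. This is a dependency graph with $D=3$. For $n=3m$,
$$S=\sum_{k\le m}e_k,\qquad Q=m-2\sum_{k\le m}\zeta_ke_k' .$$
So $\sigma^2=m$ and $\gamma=O(n^{-1/2})$, and $S$ and $Q$ are independent.

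By Chebyshev's inequality, $|\sum_{2\le k\le m}\zeta_ke_k'|\le m/8$ with probability tending to 1. Condition on such a value, and let $x\ge2$. Then $0<Q<m/x^2$ holds when $\zeta_1e_1'$ lies in a certain subinterval of $[m/4,m]$ of length $m/(2x^2)$. This has probability at least $\frac p4x^{-2}m^{-p}$.

Independently, $S>\sqrt m$ with probability bounded away from zero. Together these events imply $Q>0$ and $W>x$. ∎
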